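# Heegner points on quadratic twists in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over $\mathbf Q$. We give a deterministic algorithm that finds Mordell–Weil generators for almost all quadratic twists $E^d$ of analytic rank one with $|d|\le X$ in $X^{3/2+\varepsilon}$ bit operations. Under the Lindelöf hypothesis it finds all of them. The algorithm also produces the Heegner points, whose total size is $X^{3/2+o(1)}$. The proof shows that the generating series of their $p$-adic logarithms is, modulo $p^B$, a quotient of classical modular forms of weight $O(B)$.

## 1. Introduction

Let $E/\mathbf Q$ be an elliptic curve, and let $E^d$ be its twist by a fundamental discriminant $d$. For twists with root number $+1$, Waldspurger's formula expresses $L(E^d,1)$ through coefficients of modular forms of weight $3/2$. One can therefore treat all $|d|\le X$ at once by multiplying power series, in time almost linear in the length of the table [HTW].

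Delaunay and Roblot [DR] point out that twists with root number $-1$ have no such formula, and that the only known efficient way to separate the regulator from the order of the Tate–Shafarevich group is to write down a generator. This is done one twist at a time, by the Heegner point method [El, Wa, DR]. One adds about $|d|^{1/2}$ values of a modular parametrization, each computed to about $|d|^{1/2}$ digits. Under the Lindelöf hypothesis, the algorithm of [DR] takes $|d|^{1+\varepsilon}$ operations at this precision. Fast arithmetic brings this down to $|d|^{1+\varepsilon}$ bit operations (Lemma 4.1), which is the total length of the summands. The table then costs $X^{2+\varepsilon}$, although it has only $X^{3/2+o(1)}$ digits.

We close this gap. Our main theorem is Theorem 5.4: in time $(X^{1/2}V)^{3+\varepsilon}$ one can compute a generator of $E^d(\mathbf Q)$ modulo torsion for every $|d|\le X$ with root number $-1$ and $0<L'(E^d,1)\le V$. Consequently, for each $\delta>0$, time $X^{3/2+2\delta}$ suffices for all but $O(X^{1-\delta})$ of the twists of analytic rank one. These statements are unconditional and hold for every $E$. The bound is amortized, and we claim nothing new for a single twist.

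The algorithm computes Heegner points directly only for $|d|$ up to about $X^{1/2}$, and shows that these determine the others. For a prime $p$, we form a power series $F_p$ whose coefficients are the $p$-adic logarithms of Heegner points divided by $\sqrt d$. It behaves like a theta series of a ternary lattice with a harmonic weight of degree $-1$. Modulo $p^B$ we recover it from theta series with harmonic polynomials of degree $O(B)$. Hence $O(B)$ coefficients determine $F_p$ modulo $p^B$, and fast composition of power series [KL] gives the rest.

Several ideas in this argument come from earlier work. The ternary lattices are those of Gross [G2], and our coordinate on a supersingular disc is the period map of Gross and Hopkins [GH]; see also [HMR]. Jochnowitz [Jo] proposed that $p$-adic forms of half-integral weight should detect central derivatives. Weighted ternary theta series are related to Heegner points through $p$-adic uniformization in [BDGR]. The device of recovering a $p$-adic value outside a range of interpolation from finitely many values inside it is due to Rubin [Ru], and Hashimoto [Ha] used it to compute the logarithm of an individual Heegner point. We apply it to the degree of the harmonic polynomial. We remove $p$ from the level by Serre's trace argument [Se].

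Section 2 fixes notation. Section 3 proves the congruence for $F_p$, and Section 4 uses it to compute the logarithms. Section 5 recovers the generators and proves the main theorem.

## 2. Background and notation

### 2.1. Twists, heights and arithmetic

Let $E: y^2=x^3+a_4x+a_6$, with $a_4,a_6\in\mathbf Z$, have conductor $N$, and put $\omega=dx/2y$. Time is measured in bit operations. Algorithms and implied constants may depend on $E$, on $\varepsilon$, and on the auxiliary data of Assumption 2.1. Dependence on a prime $p$ is always displayed.

For a nonzero integer $d$, let $\chi_d$ be the character of $\mathbf Q(\sqrt d)$. We identify $E^d(\mathbf Q)$ with the group of $R\in E(\overline{\mathbf Q})$ such that $R^\sigma=\chi_d(\sigma)R$ for all $\sigma$. Its nonzero points are those with $x\in\mathbf Q$ and $y\in\mathbf Q\sqrt d$.

Let $h(R)$ be the logarithmic height of $x(R)$, taken to base $2$, and let $\hat h$ be the associated canonical height. Fix rational numbers $c_1,c_2>0$ such that $|h-\hat h|\le c_1$ on $E(\overline{\mathbf Q})$, and $\hat h\ge c_2$ on non-torsion points of degree at most $2$.

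We use the following facts.

- **(A1)** Over $\mathbf Z/p^B$, one can multiply and invert power series modulo $q^Y$, and evaluate a polynomial of degree at most $Y$ at $Y$ points, in time $(YB\log p)^{1+\varepsilon}$. Integer square roots and rational reconstruction take quasi-linear time [GG].
- **(A2)** The same bound holds for composition of power series modulo $q^Y$ [KL].
- **(A3)** A complex polynomial of degree $n$ with coefficients of size $2^{O(n)}$ can be evaluated to $O(n)$ bits at $n$ points of the unit disc in time $n^{2+\varepsilon}$, given the inputs to $O(n\log n)$ bits [KS, Theorem 9].
- **(A4)** The rational roots of an integer polynomial of degree $n$ with $L$-bit coefficients can be found in time $n^{O(1)}L^{1+\varepsilon}$, by approximating its complex roots [Pa].

### 2.2. Heegner points

Fix a nonconstant map $\varphi:X_0(N)\to E$ over $\mathbf Q$ that sends every cusp to $O$. It exists by modularity and the Manin–Drinfeld theorem.

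**Assumption 2.1.** We fix

1. an odd fundamental discriminant $d_0$, possibly $1$, prime to $N$ and such that $L(E^{d_0},1)\ne0$;
2. an integer $r$ prime to $N$.

An integer $d$ is *admissible* if $D=dd_0$ is negative and $D\equiv r^2\pmod{4N}$. We do not require $d$ to be fundamental. We will see in Section 5 that finitely many such families suffice.

**Definition 2.2.** Let $A$ be an elliptic curve over an algebraically closed field of characteristic not dividing $2Nd_0$. An endomorphism $v$ of trace zero is *admissible* if $v^2=dd_0$ with $d$ admissible, $r+v\in2\operatorname{End}A$, and $v\notin\ell\operatorname{End}A$ for every prime $\ell\mid d_0$.

For admissible $v$, the endomorphism $(r+v)/2$ has trace $r$ and degree divisible by $N$. On $A[N]$ it is therefore $r$ times an idempotent of rank one. Its kernel $C_v\subset A[N]$ is cyclic of order $N$.

For $\ell\mid d_0$, the action of $v$ on $A[\ell]$ is nilpotent and nonzero. In a basis $P,vP$, the Weil pairing satisfies
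$$\langle aP+b\,vP,\ v(aP+b\,vP)\rangle=\langle P,vP\rangle^{a^2}.$$
Fix $\sqrt{d_0}$. The evaluation of quadratic Gauss sums then defines a sign $\psi(v)=\pm1$ by
$$\frac1{|d_0|}\sum_{P\in A[d_0]}\langle P,vP\rangle=\psi(v)\sqrt{d_0}.$$
In positive characteristic we take Teichmüller lifts of the roots of unity in this formula.

If $d$ is admissible and $\delta^2=D$, let $Z(\delta)$ be the set of isomorphism classes of pairs $(A,v)$ over $\overline{\mathbf Q}$ such that $v$ is admissible and acts by $\delta$ on invariant differentials. Put
$$y(\delta)=\sum_{(A,v)\in Z(\delta)}\frac{12}{\#\operatorname{Aut}A}\,\psi(v)\,\varphi(A,C_v).$$

**Definition 2.3.** Choose $\sqrt d$ and put $\delta=\sqrt d\sqrt{d_0}$. The *Heegner point* of $d$ is $P_d=y(\delta)-y(-\delta)$.

Galois equivariance of the Weil pairing gives $\psi(v^\sigma)=\chi_{d_0}(\sigma)\psi(v)$. Hence $y(\delta)^\sigma=\chi_{d_0}(\sigma)y(\delta^\sigma)$, and so
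$$P_d\in E^d(\mathbf Q),\qquad y(\delta)+y(-\delta)\in E^{d_0}(\mathbf Q).\tag{2.1}$$

**Lemma 2.4.**

1. For all admissible $d$ we have $\#Z(\delta)\ll|d|^{1/2+\varepsilon}$ and $\hat h(P_d)\ll|d|^{1+\varepsilon}$.
2. There is $c_3>0$ such that, for fundamental admissible $d$ with $|D|>4$, the curve $E^d$ has root number $-1$ and
$$\hat h(P_d)=c_3|d|^{1/2}L'(E^d,1).$$
If this is nonzero, then $E^d(\mathbf Q)$ has rank one.

*Proof.* (1) The curves in $Z(\delta)$ are $\mathbf C/(\mathbf Z+\mathbf Z\tau)$, where $\tau$ is the root in the upper half plane of a reduced form $[a,b,c]$ of discriminant $D$ with content prime to $d_0$. For each $a$ there are $O(a^\varepsilon\gcd(a,D)^{1/2})$ choices of $b$. Thus $\sum|D|^{1/2}/a\ll|D|^{1/2+\varepsilon}$, where the sum runs over these forms. This bounds $\#Z(\delta)$. It also bounds the sum of the heights of the $j$-invariants, since these form a Galois-stable set of algebraic integers. Finally $\hat h(\varphi(A,C))\ll1+h(j(A))$, and Cauchy–Schwarz gives the bound for $\hat h(P_d)$.

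(2) Let $K=\mathbf Q(\sqrt D)$ and $c=\gcd(d,d_0)$. The order of discriminant $D$ has conductor $c$, which is prime to $N$, and all primes dividing $N$ split in $K$. The last condition in Definition 2.2 says that the curves in $Z(\delta)$ have exactly this endomorphism ring. They form one Galois orbit over $K$.

The character $\chi$ of $K(\sqrt{d_0})/K$ is a ring class character of conductor $c$, and $y(\delta)$ is $\pm6$ times the usual $\chi$-twisted Heegner point. The Gross–Zagier formula [GZ], in the form [CST, Theorem 1.1], says that $L(s,E,\chi)$ has sign $-1$ and that $\hat h(y(\delta))$ is a fixed positive multiple of $|D|^{1/2}L'(1,E,\chi)$. Here $L(s,E,\chi)=L(E^d,s)L(E^{d_0},s)$.

By Kolyvagin [Ko], the rank equals the analytic rank when the latter is at most one. So $E^{d_0}(\mathbf Q)$ is finite, and (2.1) gives $P_d=2y(\delta)$ modulo torsion. All the assertions follow. ∎

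### 2.3. Modular forms

Write $\mathsf E_k$ for the Eisenstein series of level one with constant term $1$. Put
$$\theta=\sum_{n\in\mathbf Z}q^{n^2},\qquad t=\Delta/\mathsf E_4^3,\qquad n_0=2N|d_0|,\qquad M=4n_0^2,\qquad\Gamma=\Gamma_1(M).$$

**Lemma 2.5.** There are forms $b_i$ on $\Gamma$, finite in number, with rational coefficients and weights $1+12\nu_i$, and a finite set of primes $S$, with the following property. For every $\nu\ge0$, the forms
$$b_i\,\mathsf E_4^{3(\nu-\nu_i)}t^n\qquad(0\le n\le\nu-\nu_i)\tag{2.2}$$
are a basis of $M_{1+12\nu}(\Gamma)$. For $p\notin S$, their $q$-expansions are $p$-integral and linearly independent modulo $p$.

*Proof.* Use the model of $X_1(M)$ over $\mathbf Z[1/M]$ on which the cusp $\infty$ is rational, with Hodge bundle $\underline\omega$. The map $j=(\mathsf E_4^3:\Delta)$ to $\mathbf P^1$ is finite and flat, and $j^*\mathcal O(1)=\underline\omega^{12}$. Over $\mathbf Q$ we have $j_*\underline\omega\simeq\bigoplus\mathcal O(-\nu_i)$. This isomorphism extends over $\mathbf Z[1/S]$ for some $S$. The projection formula shows that (2.2) is a basis of $H^0(\underline\omega^{1+12\nu})$ over $\mathbf Z[1/S]$, and over $\mathbf F_p$ for $p\notin S$. The $q$-expansion principle finishes the proof. ∎

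We enlarge $S$ to contain the primes dividing $6Nd_0(4a_4^3+27a_6^2)$.

**Lemma 2.6.** For a fixed modular form of integral weight at least $2$ on a congruence subgroup, with algebraic coefficients, the first $Y$ coefficients can be computed in time $Y^{1+\varepsilon}$.

*Proof.* By [KM], such a form is a polynomial in Eisenstein series of weight one on some $\Gamma(n)$ with $n\ge3$. Compute these by sieving, and multiply them. All coefficients involved have $O(\log Y)$ bits. ∎

## 3. The generating series of $p$-adic logarithms

In this section we relate the logarithms of the points $P_d$ to a classical modular form. Section 3.1 writes each logarithm as a sum over lattice vectors. Section 3.2 places this sum in a sequence of theta series. The key statement is Theorem 3.5.

**Assumption 3.1.** Let $p\notin S$ be a prime. Fix a field isomorphism $\mathbf C\simeq\mathbf C_p$, through which we speak of valuations of Fourier coefficients.

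Let $W=W(\overline{\mathbf F}_p)\subset\mathbf C_p$ and $m=\#E(\mathbf F_{p^2})\le(p+1)^2$. If $R\in E(W)$ reduces into $E(\mathbf F_{p^2})$, put $\lambda(R)=\log(mR)\in pW$, where $\log$ is the formal logarithm of $\omega$. For admissible $d$ prime to $p$, (2.1) shows that
$$z_d=\lambda(P_d)/\sqrt d$$
lies in $p\mathbf Z_p$. We study the series
$$F_p=\sum_{\substack{d\text{ admissible}\\(dd_0/p)=-1}}z_d\,q^{|dd_0|}\in\mathbf Z_p[[q]].$$

### 3.1. Heegner points in supersingular discs

Let $\mathcal R$ be the ring of series $\sum c_nu^n/n!$ with $c_n\in W$. A series in $\mathcal R$ with unit constant term is a unit. The series without constant term map $pW$ to itself and are closed under composition. Those with $c_0=0$ and unit linear coefficient have compositional inverses in $\mathcal R$.

Let $\bar A/\overline{\mathbf F}_p$ be supersingular, with universal deformation $A_u$ over $W[[u]]$. Choose a basis $\xi_1,\xi_2$ of $H^1_{\rm cris}(\bar A/W)=H^1_{\rm dR}(A_0/W)$ such that $\xi_1$ spans the Hodge line of $A_0$.

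Taylor's formula for the Gauss–Manin connection shows that, for $u\in pW$, the Hodge line of $A_u$ is spanned by $\xi_1+w(u)\xi_2$. Here $w\in\mathcal R$ and $w(0)=0$, and $w'(0)$ is a unit by the Kodaira–Spencer isomorphism. So $w\in pW$ is a coordinate on the set of lifts of $\bar A$ to $W$. An endomorphism of $\bar A$ lifts exactly when it preserves the Hodge line [Me].

A cyclic subgroup $C\subset\bar A$ of order $N$ lifts uniquely to $A_u$. Supersingular points of $X_0(N)$ are defined over $\mathbf F_{p^2}$, and $\varphi$ extends over $\mathbf Z_p$. Thus $\lambda(\varphi(A_u,C))$ is a power series in $u$ with constant term in $pW$. Its derivative lies in $W[[u]]$, since it comes from pulling back $m\omega$. Changing coordinates, we obtain $\Phi_C\in\mathcal R$ such that
$$\lambda(\varphi(A_u,C))=\Phi_C(w(u))\qquad(u\in pW).$$

Let $L=L_{\bar A}$ be the lattice of endomorphisms of trace zero, with quadratic form $\deg v=-v^2$. For $v\in L$ write
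$$v^*\xi_1=\alpha\xi_1+\beta\xi_2,\qquad v^*\xi_2=\gamma\xi_1-\alpha\xi_2.$$
Then $\alpha,\beta,\gamma\in W$ are linear in $v$, and $v^2=\alpha^2+\beta\gamma$. Also $\beta\in pW$, since $v$ preserves the Hodge line modulo $p$.

The line spanned by $\xi_1+w\xi_2$ is stable under $v$ exactly when
$$\gamma w^2+2\alpha w-\beta=0.\tag{3.1}$$
If $p\nmid\deg v$, then $\alpha$ is a unit and (3.1) has a unique root $w_v\in pW$. On invariant differentials of the corresponding lift, $v$ acts by $\delta_v=\alpha+\gamma w_v$. In this case $v^2$ is a non-residue modulo $p$, because $\operatorname{End}\bar A\otimes\mathbf Q_p$ is a division algebra.

**Lemma 3.2.** With $\bar A$ running over the supersingular curves up to isomorphism,
$$F_p=\sqrt{d_0}\sum_{\bar A}\frac{12}{\#\operatorname{Aut}\bar A}\sum_{\substack{v\in L_{\bar A}\text{ admissible}\\p\nmid\deg v}}\psi(v)\frac{\Phi_{C_v}(w_v)}{\delta_v}\,q^{\deg v}.$$

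*Proof.* Let $(D/p)=-1$. A pair in $Z(\pm\delta)$ has potentially good supersingular reduction. Since $\mathbf Z_p[v]$ is the maximal order of the unramified quadratic extension, the pair is the canonical lifting of its reduction, and this lifting is defined over $W$ [G1]. It is therefore the lift with coordinate $w_v$.

Conversely, let $v\in L_{\bar A}$ satisfy $v^2=D$. The lift with coordinate $w_v$ has endomorphism ring $\mathbf Q(v)\cap\operatorname{End}\bar A$, since this whole ring preserves its Hodge line. So lifting preserves admissibility and automorphism groups of pairs. It also preserves $C_v$ and $\psi(v)$, which depend only on torsion prime to $p$.

Thus $Z(\delta)\sqcup Z(-\delta)$ is in bijection with the set of conjugation orbits of the groups $\operatorname{Aut}\bar A$ on admissible $v$ with $v^2=D$. The orbit attached to $(A,v)$ has $\#\operatorname{Aut}\bar A/\#\operatorname{Aut}A$ elements. Since $\sqrt{d_0}/\delta_v=\pm1/\sqrt d$ on $Z(\pm\delta)$, the coefficient of $q^{|D|}$ on the right is $z_d$. ∎

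### 3.2. Theta series of non-negative degree

Let $\varpi^2=p$ and $\mathcal O=W[\varpi]$. Let $\mathcal A$ be the ring of Laurent series $\sum_{n\in\mathbf Z}c_ns^n$ over $\mathcal O$ with $c_n\to0$ as $|n|\to\infty$, and write $\operatorname{CT}$ for the constant term. As $p\ge5$, we have $\operatorname{ord}_p(\varpi^n/n!)\ge n/4$, so $\Phi_C(\varpi s)\in\mathcal A$.

For $v\in L$ put
$$\mu_v=2\alpha+\gamma\varpi s-\beta(\varpi s)^{-1}\in\mathcal A,\qquad\Psi_{C,k}(v)=\operatorname{CT}\big(\Phi_C(\varpi s)\,\mu_v^k\big).$$
Note that $\mu_v\equiv2\alpha\pmod\varpi$.

**Lemma 3.3.**

1. For $k\ge0$, the function $\Psi_{C,k}$ is a homogeneous harmonic polynomial of degree $k$, with values in $\mathcal O$ on $L\otimes\mathbf Z_p$.
2. If $p\nmid\deg v$, then $\mu_v$ is a unit of $\mathcal A$ and $\Psi_{C,-1}(v)=\Phi_C(w_v)/2\delta_v$.

*Proof.* The Laplacian of $\alpha^2+\beta\gamma$ is $\partial_\alpha^2+4\partial_\beta\partial_\gamma$. It sends $\mu_v^k$ to $k(k-1)(4-4)\mu_v^{k-2}=0$, which proves (1).

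For (2), equation (3.1) gives
$$\mu_v=\Big(1-\frac{w_v}{\varpi s}\Big)(2\alpha+\gamma w_v+\gamma\varpi s).$$
Both factors are units, and the inverse of the second involves no negative powers of $s$. For any $f\in\mathcal A$ without negative powers, the constant term of $f\cdot\sum_{n\ge0}(w_v/\varpi s)^n$ is $f(w_v/\varpi)$. Hence $\Psi_{C,-1}(v)=\Phi_C(w_v)/(2\alpha+2\gamma w_v)$. ∎

For $k\ge0$ define
$$\Theta_k=\sqrt{d_0}\sum_{\bar A}\frac{24}{\#\operatorname{Aut}\bar A}\sum_{v\in L_{\bar A}\text{ admissible}}\psi(v)\Psi_{C_v,k}(v)\,q^{\deg v}\in\mathcal O[[q]].\tag{3.2}$$
By Lemmas 3.2 and 3.3, the same expression with $k=-1$, restricted to $p\nmid\deg v$, equals $F_p$.

**Proposition 3.4.** For $k\ge0$, the series $\theta\Theta_k$ is a modular form of weight $k+2$ on $\Gamma\cap\Gamma_0(p)$. For every $\rho\in\mathrm{SL}_2(\mathbf Z)$, the coefficients of $(\theta\Theta_k)|\rho$ have valuation at least $-k-4$.

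*Proof.* Admissibility, $C_v$ and $\psi(v)$ depend only on $v$ modulo $n_0L$. Indeed, this class determines whether $r+v$ is divisible by $2$. It then determines $(r+v)/2$ modulo $N$, and $v$ modulo $d_0$.

For $\ell\ne p$, the lattice $L\otimes\mathbf Z_\ell$ is $\mathfrak{sl}_2(\mathbf Z_\ell)$ with the determinant form. At $p$, the form is the sum of a unimodular form of rank one and $p$ times a unimodular form of rank two. So the even lattice $L$ has determinant $2p^2$ and level $4p$.

Let $\Lambda=n_0L\oplus\mathbf Z$, with the form $Q(v,n)=\deg v+n^2$. Its determinant is the square $(2pn_0^3)^2$, and its level divides $pM$. For $a\in\Lambda^\vee/\Lambda$ and $\Psi=\Psi_{C,k}$ put
$$\vartheta_a=\sum_{(v,n)\in a+\Lambda}\Psi(v)\,q^{Q(v,n)}.$$
Then $\theta\Theta_k$ is an $\mathcal O$-linear combination of such series with $a\in L$, as $\bar A$ and $C$ vary.

We use the transformation laws of theta series with harmonic coefficients [Og, Chapter VI]. The $\vartheta_a$ are modular forms of weight $k+2$ on $\Gamma(pM)$. For $\rho=(\rho_{ij})\in\Gamma_0(pM)$,
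$$\vartheta_a|\rho=\exp\big(2\pi i\rho_{11}\rho_{12}Q(a)\big)\,\vartheta_{\rho_{11}a};$$
no character appears, because the determinant is a square. If $a\in L$ and $\rho_{11}\equiv1\pmod M$, the right side is $\vartheta_a$. This proves the first assertion.

Upper unipotent matrices multiply each $\vartheta_a$ by a root of unity. The matrices $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on the vector $(\vartheta_a)_a$ through matrices whose entries are roots of unity divided by $2pn_0^3$. Every element of $\mathrm{SL}_2(\mathbf Z/pM)$ is a product of four unipotent matrices, alternately upper and lower triangular, and each lower one uses the inversion twice. Therefore $\vartheta_a|\rho$ is a combination of the $\vartheta_{a'}$ with coefficients of valuation at least $-4$. Finally $p\Lambda^\vee\subset\Lambda\otimes\mathbf Z_p$, so the coefficients of each $\vartheta_{a'}$ have valuation at least $-k$. ∎

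### 3.3. Extrapolating to degree $-1$

Put $e=12(p-1)$. Following [Se, §3], let
$$g(\tau)=\mathsf E_e(\tau)-p^e\mathsf E_e(p\tau)\in M_e(\Gamma_0(p)).$$
Since $\mathsf E_e\equiv1\pmod p$, we have $g\equiv1\pmod p$. If $\rho\notin\Gamma_0(p)$, then for some integer $j$,
$$(g|\rho)(\tau)=\mathsf E_e(\tau)-\mathsf E_e\Big(\frac{\tau+j}p\Big)\equiv0\pmod p.\tag{3.3}$$

**Theorem 3.5.** For every $B\ge1$ there is a modular form $\mathcal G$ on $\Gamma$ of weight $5e^2B+1$, with $p$-integral coefficients, such that
$$\theta\,g^{5eB}F_p\equiv\mathcal G\pmod{p^B}.$$

*Proof.* Define integers $u_i$ by
$$U(y)=\sum_{i=2B+1}^{4B}\binom{4B}{i}y^i(1-y)^{4B-i}=\sum_{i=2B+1}^{4B}u_iy^i.$$
Expanding $(y+(1-y))^{4B}$ shows that $1-U$ is divisible by $(1-y)^{2B}$ in $\mathbf Z[y]$. We claim that, in $\mathcal A[[q]]$ and modulo $p^B=\varpi^{2B}$,
$$\sum_iu_i\,g^{-i}\mu_v^{ei-1}\equiv\begin{cases}\mu_v^{-1}&\text{if }p\nmid\deg v,\\0&\text{if }p\mid\deg v.\end{cases}$$
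In the first case $\mu_v^e\equiv(4v^2)^{e/2}\equiv1\pmod\varpi$, by Fermat's little theorem. The sum is $\mu_v^{-1}U(\mu_v^e/g)$, and $\mu_v^e/g\equiv1\pmod\varpi$. In the second case $\varpi$ divides $\mu_v$, and every exponent $ei-1$ exceeds $2B$. This proves the claim.

Multiply by $\Phi_{C_v}(\varpi s)$, take constant terms, and sum as in (3.2). We obtain
$$F_p\equiv\sum_iu_i\,g^{-i}\Theta_{ei-1}\pmod{p^B}.$$
Hence $\theta g^{5eB}F_p$ is congruent to
$$\mathcal G_0=\sum_iu_i\,g^{5eB-i}\,\theta\Theta_{ei-1}.$$
By Proposition 3.4, every term has weight $5e^2B+1$ on $\Gamma\cap\Gamma_0(p)$.

Let $\mathcal G$ be the trace of $\mathcal G_0$ to $\Gamma$. It is the sum of $\mathcal G_0$ and of forms $\mathcal G_0|\rho$ with $\rho\notin\Gamma_0(p)$. By (3.3) and Proposition 3.4, the coefficients of the latter have valuation at least
$$\min_{i\le4B}\big(5eB-i-(ei-1)-4\big)=(e-4)B-3\ge B.$$
So $\mathcal G\equiv\mathcal G_0\pmod{p^B}$. ∎

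## 4. Computing the logarithms

Theorem 3.5 shows that $F_p$ modulo $p^B$ is determined by $O(p^2B)$ coefficients. We compute these by the complex method and then extend the series. The algorithm itself uses neither supersingular curves nor the series $\Theta_k$.

### 4.1. Small discriminants

**Lemma 4.1.** Given an admissible $d$ and a bound $H\ge\max(|d|^{1/2},\hat h(P_d))$, one can compute $P_d$ exactly in time $H^{2+\varepsilon}$.

*Proof.* Write $E(\mathbf C)=\mathbf C/\Omega$ with $\omega=dz$, and $\varphi^*\omega=2\pi if(\tau)\,d\tau$. For $\rho$ in a fixed set of representatives of $\Gamma_0(N)\backslash\mathrm{SL}_2(\mathbf Z)$, write $f|\rho=\sum a_{\rho,n}\exp(2\pi in\tau/N)$. Since cusps map to $O$, the point $\varphi(\rho\tau)$ is represented by
$$\sum_{n\ge1}\frac{Na_{\rho,n}}n\exp(2\pi in\tau/N).\tag{4.1}$$

List the reduced forms of discriminant $D$, in time $|d|^{1+\varepsilon}$. For each pair in $Z(\pm\delta)$, the matrix of $v$ on $\mathbf Z+\mathbf Z\tau$ determines $\psi(v)$, and the $\rho$ for which $(A,C_v)$ is represented by $\rho\tau$. There are $O(H^{1+\varepsilon})$ pairs.

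Since $\operatorname{Im}\tau\ge\sqrt3/2$, we need $O(H)$ terms of (4.1) to obtain $O(H)$ bits. The coefficients are given by Lemma 2.6, and each exponential takes quasi-linear time. By (A3), for any fixed $c$ we obtain a representative $z$ of $P_d$ with error $2^{-cH}$ in time $H^{2+\varepsilon}$.

If $P_d\ne O$, then $|x(P_d)|\le2^{H+c_1}$, so the distance from $z$ to $\Omega$ is $\gg2^{-H}$. For $c$ large we can therefore decide whether $P_d=O$. If it is not, evaluate $\wp(z)$ and $\wp'(z)$ using $O(H)$ terms of their $q$-expansions. Continued fractions give $x(P_d)$ exactly. The equation of $E$ gives $y(P_d)$ up to sign, and $\wp'(z)$ gives the sign. ∎

### 4.2. Large discriminants

**Proposition 4.2.** Given $p\notin S$, $B$ and $X$, one can compute $z_d$ modulo $p^B$ for all admissible $|d|\le X$ with $(dd_0/p)=-1$ in time $p^{O(1)}(XB+B^3)^{1+\varepsilon}$.

*Proof.* Write $5e^2B+1=1+12\nu$, and let $J=O(p^2B)$ be the Sturm bound for this weight on $\Gamma$. Thus a form whose coefficients up to $q^J$ vanish modulo $p$ is zero modulo $p$ [St].

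*The first coefficients.* By Lemmas 2.4(1) and 4.1, we compute $P_d$ for all admissible $d$ with $|dd_0|\le J$ in total time $J^{3+\varepsilon}$. For each $d$ occurring in $F_p$, evaluate the first $2B$ terms of the formal logarithm at $mP_d$. The logarithm is odd in the parameter $-x/y\in\mathbf Q\sqrt d$, so this gives $z_d$ modulo $p^B$ by a computation in $\mathbf Q_p$. It takes time $p^{O(1)}B^{2+\varepsilon}$ for each $d$. By Theorem 3.5, we now know $\mathcal G$ modulo $(p^B,q^{J+1})$.

*The coordinates of $\mathcal G$.* Compute the $O(J)$ basis elements (2.2) modulo $(p^B,q^{J+1})$. Here $b_i$ is obtained by applying Lemma 2.6 to $\mathsf E_4b_i$ and dividing by $\mathsf E_4$. By Lemma 2.5 and the choice of $J$, the matrix of coefficients has a maximal square submatrix that is invertible modulo $p$. Gaussian elimination finds it, and its inverse modulo $p$, in time $p^{O(1)}B^{3+\varepsilon}$. In particular, the coordinates of $\mathcal G$ are $p$-integral, and modulo $p^B$ they are the solution of a square linear system over $\mathbf Z/p^B$.

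To solve such a system to precision $b$, solve it to precision $\lceil b/2\rceil$, divide the residual by $p^{\lceil b/2\rceil}$, and solve again to precision $\lfloor b/2\rfloor$. Besides the two recursive calls, this takes one matrix–vector product at precision $b$. The required reductions of the matrix are computed once. The total time is $p^{O(1)}J^2B^{1+\varepsilon}$.

*The remaining coefficients.* We have found polynomials $R_i$ over $\mathbf Z/p^B$, of degree at most $\nu$, such that
$$F_p\equiv\theta^{-1}g^{-5eB}\sum_ib_i\,\mathsf E_4^{3(\nu-\nu_i)}R_i(t)\pmod{p^B}.$$
Expand the right side up to $q^{|d_0|X}$. This requires a bounded number of compositions and inversions, and $O(\log(pB))$ multiplications. By (A1) and (A2), it takes time $p^{O(1)}(XB)^{1+\varepsilon}$. ∎

## 5. Mordell–Weil groups of quadratic twists

Section 5.1 turns logarithms into certified generators. Section 5.2 chooses the primes $p$ and proves the main theorem. Let $\mathcal D(X)$ be the set of fundamental admissible $d$ with $|d|\le X$ and $|dd_0|>4$. Throughout, $H\ge X^{1/2}$, and we assume that $H$ exceeds a fixed constant.

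### 5.1. From logarithms to generators

We have no sharp bound for the height of an individual $P_d$. A point found by rational reconstruction must therefore be shown to be the right one.

**Proposition 5.1.** For $p\notin S$ there is an explicit $B=O(p^4H)$ with the following property. Suppose that $z_d$ modulo $p^B$ is given for some set of $d\in\mathcal D(X)$ prime to $p$. In time $p^{O(1)}H^{3+\varepsilon}$, one can select a subset containing all those with $0<\hat h(P_d)\le H$, such that $P_d$ is non-torsion for every selected $d$. For each selected $d$ one also obtains a generator $G_d$ of $E^d(\mathbf Q)$ modulo torsion, and the integer $n_d>0$ with $P_d=\pm n_dG_d$ modulo torsion.

*Proof.* Let $E^d_1\subset E^d(\mathbf Q)$ be the kernel of reduction at $p$. It is torsion-free and contains $mE^d(\mathbf Q)$.

*The exponential.* The function $u=1/x$ of the formal logarithm $z$ satisfies
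$$u''=2+6a_4u^2+8a_6u^3,\qquad u(0)=u'(0)=0.$$
Hence $1/x(R)=\Xi(\log(R)^2)$ for $R\in E^d_1$, where
$$\Xi(y)=y+\sum_{k\ge2}\kappa_k\frac{y^k}{(2k)!},\qquad\kappa_k\in\mathbf Z.$$
The integers $\kappa_k$ have $O(k\log k)$ bits, and the differential equation gives the first $B$ of them in time $B^{3+\varepsilon}$. Since $\operatorname{ord}_p((2k)!)<k/2$, the series $\Xi$ is an isometry on $p^2\mathbf Z_p$. For the same reason, $\Xi(p^2y)$ is congruent modulo $p^b$ to a polynomial over $\mathbf Z_p$ of degree at most $b$.

*The tests.* Put $H_1=\lceil m^2H+c_1\rceil$ and $n_*=\lfloor((H_1+c_1)/c_2)^{1/2}\rfloor$. For $2\le n\le n_*$ put $H_n=\lceil(H_1+c_1)/n^2+c_1\rceil$. With a large constant $c_4$, set
$$B_n=2H_n+\lceil c_4\log(mH)\rceil,\qquad B=2B_1.$$
Then $z_d$ modulo $p^{2B_n}$ determines $z_d/n$ modulo $p^{B_n}$.

For $1\le n\le n_*$, *test $n$* fails if $z_d/n\notin p\mathbf Z_p$. Otherwise it uses rational reconstruction to look for a nonzero rational number of height at most $H_n$ that is congruent to $\Xi(dz_d^2/n^2)$ modulo $p^{B_n}$. There is at most one. The test succeeds if this number exists and equals $1/x(R)$ for some $R\in E^d(\mathbf Q)$. Such an $R$ lies in $E^d_1$.

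If $mP_d=nR$ with $R\in E^d_1$ nonzero and $h(R)\le H_n$, then test $n$ succeeds. Conversely, suppose that it succeeds with the point $R$. We claim that
$$nR=\pm mP_d.\tag{5.1}$$
We have $\operatorname{ord}_p(1/x(R))\le H_n<B_n$, so $z_d\ne0$ and $P_d$ is non-torsion. By Lemma 2.4(2), the group $E^d_1$ is infinite cyclic, say with generator $R_0$. Write $R=aR_0$ and $mP_d=bR_0$. As $\Xi$ is an isometry,
$$(a^2-b^2/n^2)\log(R_0)^2\equiv0\pmod{p^{B_n}}.$$
Moreover $\operatorname{ord}_p(\log(R_0)^2)\le\operatorname{ord}_p(\log(R)^2)\le H_n$. So $p^{B_n-H_n}$ divides the integer $n^2a^2-b^2$.

On the other hand, $n^2$ and $a^2$ are $O(m^2H)$, and Lemma 2.4(1) gives $b^2\ll m^2X^2\le m^2H^4$. Thus $n^2a^2-b^2=O((mH)^4)$, whereas $p^{B_n-H_n}\ge(mH)^{c_4}$. For $c_4$ large this forces $n^2a^2=b^2$, which proves (5.1).

*The generator.* Select $d$ if test $1$ succeeds. This includes every $d$ with $0<\hat h(P_d)\le H$. For selected $d$ we have $\hat h(mP_d)\le H_1+c_1$. Hence $|b|\le n_*$ and $h(R_0)\le H_{|b|}$. By (5.1), the largest successful test is $n=|b|$, and it returns $\pm R_0$.

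Let $m'$ be the index of $\mathbf ZR_0$ in $E^d(\mathbf Q)$ modulo torsion. Then $m'\mid m$, and $m$ kills the torsion subgroup. So $m'$ is the largest divisor of $m$ for which $mm'G=mR_0$ has a solution $G\in E^d(\mathbf Q)$, and any solution is a generator modulo torsion. We find $G_d$ by applying (A4) to the division equations, which have degree at most $m^4$ and coefficients of $p^{O(1)}H$ bits. Finally, $n_d=|b|m'/m$.

*Running time.* Perform each test for all $d$ together, evaluating $\Xi$ by (A1). Lower the precision of the stored data successively as $n$ increases. Since $\sum_nB_n\ll m^2H$, all the tests take time $p^{O(1)}(XH+H^2)^{1+\varepsilon}$. The divisions take time $p^{O(1)}XH^{1+\varepsilon}$. As $X\le H^2$, the proposition follows. ∎

### 5.2. The main theorem

Proposition 4.2 applies to $d$ only if $p$ is inert in $\mathbf Q(\sqrt{dd_0})$. Linnik's large sieve argument supplies such a prime for nearly all $d$.

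**Lemma 5.2.** Fix $\eta>0$. For all but $(\log X)^{O_\eta(1)}$ of the $d\in\mathcal D(X)$, there is a prime $p\le X^\eta$ outside $S$ with $(dd_0/p)=-1$.

*Proof.* Let $\Pi$ be the set of primes up to $X^\eta$ outside $S$, and let $k=\lceil2/\eta\rceil$. If $d$ has no such prime and $X$ is large, then
$$\sum_{p\in\Pi}\chi_{d_0}(p)\chi_d(p)\ge\#\Pi-O(\log X)\ge\#\Pi/2.$$
The $\chi_d$ are distinct primitive characters of conductor at most $X$. The large sieve, applied to the $k$th power of this sum, gives
$$\sum_d\Big|\sum_{p\in\Pi}\chi_{d_0}(p)\chi_d(p)\Big|^{2k}\ll(X^{\eta k}+X^2)\,k!\,(\#\Pi)^k.$$
So the number of exceptions is $\ll_\eta(X^\eta/\#\Pi)^k\ll_\eta(\log X)^k$. ∎

**Algorithm 5.3** (Generators in an admissible family).

Input: $X$ and $H\ge X^{1/2}$.

Output: triples $(d,G_d,n_d)$, including one for every $d\in\mathcal D(X)$ with $0<\hat h(P_d)\le H$.

1. Assign to each $d\in\mathcal D(X)$ the least prime $p$ as in Lemma 5.2, if there is one.
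2. For each $p$, take $B$ as in Proposition 5.1. Compute $z_d$ modulo $p^B$ by Proposition 4.2, and apply Proposition 5.1 to the $d$ assigned to $p$.
3. For each unassigned $d$, estimate $\hat h(P_d)$ to within $1$ from $L'(E^d,1)$. If the estimate is at most $2H$, compute $P_d$ by Lemma 4.1 with the bound $3H$. Then take the least $p\notin S$ not dividing $d$, compute $z_d$ from $P_d$, and apply Proposition 5.1.

**Theorem 5.4.** Let $E/\mathbf Q$ be any elliptic curve and let $\varepsilon>0$. There is a deterministic algorithm that, given $X\ge2$ and $V\ge1$, runs in time
$$O\big((X^{1/2}V)^{3+\varepsilon}\big)$$
and returns a list of pairs $(d,G_d)$ with the following properties.

1. For every listed $d$, the curve $E^d$ has analytic rank one, and $G_d$ generates $E^d(\mathbf Q)$ modulo torsion.
2. The list contains every fundamental discriminant $|d|\le X$ such that $E^d$ has root number $-1$ and $0<L'(E^d,1)\le V$.

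*Proof.* We first reduce to finitely many admissible families. Write $d=d_1d_2$, where $d_1$ is the product of the prime discriminants in $d$ at primes dividing $N$. There are finitely many $d_1$, and $d_2$ is prime to the conductor of $E^{d_1}$. Replacing $E$ by each $E^{d_1}$, we may assume that $\gcd(d,N)=1$.

Now fix the sign of $d$ and its class modulo $4N$, and suppose that some $d$ in this class has root number $-1$. The root number of $E^d$ is $\chi_d(-N)$ times that of $E$. Consider the odd fundamental discriminants $d_0$ of the opposite sign for which $dd_0$ is a square in $\mathbf Q_\ell$ for every $\ell\mid N$. They all give root number $+1$.

By the non-vanishing theorem for quadratic twists with prescribed local components [FH], one of these $d_0$ has $L(E^{d_0},1)\ne0$. For this $d_0$ we have $dd_0\equiv r^2\pmod{4N}$ with $r$ prime to $N$, so the whole class is admissible. The answers for the finitely many $d$ with $|dd_0|\le4$ can be stored in advance.

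In each family, run Algorithm 5.3 with an integer $H\ge\max(1,c_3)X^{1/2}V$ of size $O(X^{1/2}V)$. Lemma 2.4(2) and Proposition 5.1 give (1) and (2).

Step 1 takes time $X^{1+\eta+\varepsilon}$. Since $B\ll p^4H$ and $X\le H^2$, Step 2 takes time
$$\sum_{p\le X^\eta}p^{O(1)}H^{3+\varepsilon}\ll X^{O(\eta)}H^{3+\varepsilon}.$$
In Step 3 we use the standard series
$$L'(E^d,1)=2\sum_{n\ge1}\frac{a_n(E)\chi_d(n)}n\int_{2\pi n/(|d|\sqrt N)}^\infty\exp(-u)\frac{du}u.\tag{5.2}$$
It suffices to take $O(X\log X)$ terms to $O(\log X)$ bits, which costs $X^{1+\varepsilon}$. The prime chosen in this step is $O(\log X)$. So each unassigned $d$ costs $H^{3+\varepsilon}$, and Lemma 5.2 bounds their number. Taking $\eta$ small in terms of $\varepsilon$ completes the proof. ∎

**Corollary 5.5.** Let $0<\delta<1$. In time $O(X^{3/2+2\delta})$ one can compute a generator of $E^d(\mathbf Q)$ modulo torsion for all but $O(X^{1-\delta})$ of the twists of analytic rank one with $|d|\le X$. Under the Lindelöf bound $L'(E^d,1)\ll|d|^\varepsilon$, there are no exceptions once $X$ is large.

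*Proof.* Heath-Brown's quadratic large sieve [HB], applied to (5.2), gives the standard bound
$$\sum_{|d|\le X}L'(E^d,1)^2\ll X^{1+\varepsilon},\tag{5.3}$$
where the sum runs over twists with root number $-1$; see [PP]. Take $V=X^{3\delta/5}$ in Theorem 5.4. The time is $X^{3/2+9\delta/5+\varepsilon}$, and at most $O(X^{1-6\delta/5+\varepsilon})$ twists have $L'(E^d,1)>V$. The Lindelöf bound excludes these for large $X$. ∎

There are $\gg X^{1-\varepsilon}$ twists of analytic rank one with $|d|\le X$ [PP], so the exceptions have density zero among them.

**Remark 5.6.** The exponent $3/2$ is optimal for Heegner points. Suppose that $L(E,1)\ne0$, take $d_0=1$, and let $r$ vary. Lemma 2.4 and the first moment of $L'(E^d,1)$ [Iw] give $\sum_{|d|\le X}\hat h(P_d)\gg X^{3/2}\log X$. By (5.3), the twists with $L'(E^d,1)>V$ contribute $O(X^{3/2+\varepsilon}/V)$. So the points $n_dG_d$ found in Corollary 5.5 already occupy $\gg X^{3/2}\log X$ bits. For the generators themselves, a total size of $X^{3/2-o(1)}$ is predicted in [DR]; we do not prove this.

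**Remark 5.7.** The regulators $\hat h(G_d)$ can be computed within the same time bound [MS]. The integers $n_d$ give the ratios $L'(E^d,1)/\hat h(G_d)=n_d^2/(c_3|d|^{1/2})$, and hence the analytic orders of the Tate–Shafarevich groups, as in [DR]. We have not implemented the algorithm, and the level $M$ and the weight in Theorem 3.5 were chosen to keep the proofs short.
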